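\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ic}{\mathsf{ic}}
\newcommand{\nest}{\mathsf{nest}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{The maximum interval count of interval graphs\\ of clique number $\omega$ is $\omega^{2+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interval count of an interval graph is the least number of distinct lengths in an interval model of it. Although the parameter has been studied for over forty years, little is known about what makes it large. It is at least the nesting number, but Fishburn showed that it is unbounded already for nesting number two. We prove that a graph of nesting number $d$ and clique number $\omega$ has interval count $O(d\,\omega\log\omega)$, and hence $O(\omega^2\log\omega)$. We also construct graphs of clique number at most $\omega$ that need $\lfloor(\omega+1)^2/8\rfloor$ lengths, so both bounds are optimal up to the logarithm. As a consequence, the interval count can be computed in polynomial time whenever the clique number is bounded.
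\end{abstract}

\section{Introduction}

A graph is an \emph{interval graph} if its vertices can be represented by closed intervals of the real line so that two vertices are adjacent exactly when their intervals meet. Its \emph{interval count}, a parameter due to Graham, is the least number of lengths with which this can be done. The graphs of interval count one are the unit interval graphs, characterized by Roberts~\cite{Rob69}. The parameter therefore gives a scale on which to locate the point where a problem becomes hard. For example, de Figueiredo, de Melo, Oliveira and Silva~\cite{FMOS} proved that \textsc{MaxCut} is NP-complete for interval count four, and Barsukov and Roy~\cite{BR22} lowered this to two.

The scale itself is poorly understood. The authors of~\cite{FMOS} point to two open problems: how to recognize the graphs of a given interval count, and how large the interval count of a graph can be. On the first, polynomial-time algorithms for the interval count are known for narrow classes, such as extended-bull-free graphs~\cite{COS11}; see~\cite{COS12,BKL24} for further background. On the second, Fishburn~\cite{Fis85} conjectured that $k$ lengths are never needed with fewer than $3k-2$ intervals, and this has been verified for trivially perfect and for split orders~\cite{FMOS22}. The natural lower bound on the interval count is the \emph{nesting number}, the length of the longest chain of nested intervals in a best model, which can be found in linear time~\cite{KOS19}. However, graphs of nesting number two have unbounded interval count~\cite[p.~177]{Fis85}. Caterpillars, which are the connected triangle-free interval graphs, need at most two lengths~\cite{LAP82}, but we know of no published bound that depends only on the clique number.

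In this paper, we determine how the interval count depends on the clique number $\omega$, up to a logarithmic factor. We show that it exceeds the nesting number by a factor of $O(\omega\log\omega)$ at most, however many vertices the graph has. Thus $O(\omega^2\log\omega)$ lengths always suffice. We also show that $\omega^2/8$ lengths may be necessary, although no chain of nested intervals has more than $\omega$ members. The upper bound leads to a polynomial-time algorithm for the interval count on graphs of any fixed clique number. The two bounds together nearly determine a refinement of Fishburn's extremal problem in which the number of maximal cliques is prescribed and large. We do not settle his $3k-2$ conjecture.

The rest of this section fixes the notation. Section~\ref{s:bounds} proves the bounds, Section~\ref{s:alg} gives the algorithm, and Section~\ref{s:fish} turns to Fishburn's problem.

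\subsection{Preliminaries}

Graphs are finite and simple, and $\log$ is the binary logarithm. For a closed interval $I$, we write $\ell(I)$ and $r(I)$ for its endpoints, $|I|=r(I)-\ell(I)$ for its length, which may be zero, and $I^\circ$ for its interior. We say that $I$ \emph{precedes} $J$ if $r(I)<\ell(J)$. A \emph{model} of a graph $G$ is a family of closed intervals whose intersection graph is $G$. To avoid confusion with the members of a model, we call a bounded open interval of the line a \emph{segment}. If $G$ has clique number $\omega$, then no point lies in more than $\omega$ intervals of a model.

The interval count of $G$ is denoted by $\ic(G)$. It does not increase when we pass to an induced subgraph. The nesting number $\nest(G)$ is the least $d$ such that some model of $G$ has no chain $I_0\subsetneq I_1\subsetneq\dots\subsetneq I_d$. The members of such a chain have distinct lengths and a common point, so
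\[
\nest(G)\le\ic(G)\qquad\text{and}\qquad\nest(G)\le\omega .
\]

The nesting number is attained by a model in which all endpoints are distinct (compare the cleaned representations of~\cite{KOS19}). To see this, separate coinciding endpoints as follows. Put left endpoints before right endpoints, order the left endpoints as the corresponding right endpoints are ordered, and order the right endpoints as the corresponding left endpoints are ordered. Identical intervals are taken in the same fixed order at both ends. This preserves the graph and creates no new proper containment.

\section{Our bounds}\label{s:bounds}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $\omega\ge2$ be an integer.
\begin{enumerate}
\item Every interval graph $G$ of clique number at most $\omega$ satisfies
\[
\ic(G)\le 300\,\nest(G)\,\omega\log\omega\le 300\,\omega^2\log\omega .
\]
\item Some interval graph $G$ of clique number at most $\omega$ satisfies $\ic(G)\ge\lfloor(\omega+1)^2/8\rfloor$.
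\end{enumerate}
\end{theorem}

Since $\nest(G)\le\omega$, the graphs in the second item have $\ic(G)/\nest(G)\ge\omega/8$. Hence the first inequality of the first item is also tight up to a factor $O(\log\omega)$ when $\nest(G)$ is unrestricted.

We begin with the upper bound. In Subsections~\ref{ss:weights}--\ref{ss:upper}, we fix a graph $G$ on $n$ vertices of clique number at most $\omega$. We let $d=\nest(G)$, and we fix a model $\cM$ of $G$ with $2n$ distinct endpoints and no chain of $d+1$ nested intervals.

\subsection{Weighted endpoints}\label{ss:weights}

We can adjust the length of an interval by opening some room around its right endpoint and sliding the endpoint within that room. The next lemma makes this precise. Given nonnegative weights $w(e)$ on the endpoints $e$ of $\cM$, let $\sigma(I)$ be the total weight of the endpoints that lie in $I^\circ$.

\begin{lemma}\label{l:weights}
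Suppose that, for each $I\in\cM$, a number $\lambda(I)$ satisfies
\begin{equation}\label{e:range}
\sigma(I)\le\lambda(I)<\sigma(I)+w(r(I)).
\end{equation}
Then $G$ has a model, with the same precedence relation as $\cM$, in which the interval corresponding to $I$ has length $\lambda(I)$.
\end{lemma}

\begin{proof}
Let $F(e)$ be the total weight of the endpoints strictly to the left of $e$. Replace $I$ by the interval $I'$ of length $\lambda(I)$ with $\ell(I')=F(\ell(I))+w(\ell(I))$. Since $\ell(I')+\sigma(I)=F(r(I))$, condition~\eqref{e:range} says that
\[
F(r(I))\le r(I')<F(r(I))+w(r(I)).
\]
If $r(I)<\ell(J)$, then $r(I')<F(r(I))+w(r(I))\le F(\ell(J))\le\ell(J')$. If instead $\ell(J)<r(I)$, then $\ell(J')\le F(r(I))\le r(I')$.
\end{proof}

The difficulty is that a weight given to $r(I)$ lengthens all the intervals that pass over $r(I)$, and these then need room of their own. We shall use a sequence of widely separated scales. An interval that is lengthened at one scale receives its room at that same scale or at the next one. The number of scales will be controlled by $d$, and the number of lengths at each scale by $\omega$.

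\subsection{Marking procedure}\label{ss:marks}

The procedure has stages $t=1,\dots,2d$. Stage $t$ selects some endpoints, called \emph{$t$-marks}, and gives each a positive integer \emph{mass}. We write $\mu_t(Z)$ for the total mass of the $t$-marks in a set $Z$. The stage receives a family $\cU_t$ of \emph{untreated} intervals and a family $\cB_{t-1}$ of \emph{waiting} intervals. Initially $\cU_1=\cM$ and $\cB_0=\emptyset$. For $I\in\cU_t$, we put
\[
j_t(I)=\mu_t(I^\circ).
\]
Stage $t$ consists of three steps.

\begin{enumerate}
\item \emph{Inherited marks.} For each $I\in\cB_{t-1}$, mark $\ell(I)$ with mass $1$ and $r(I)$ with mass $j_{t-1}(I)$.

\item \emph{Seeds.} Consider the intervals that are inclusion-maximal in $\cU_t$ and are disjoint from all members of $\cB_{t-1}$. While any of them remains, choose the one with the leftmost right endpoint, mark that endpoint with mass $1$, and remove from consideration all those that contain it. The marks made in this step are the \emph{seeds}. Note that the chosen intervals are pairwise disjoint.

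\item \emph{Sweep.} Visit the endpoints from left to right, keeping a counter that starts at $0$ and is reset to $0$ at every $t$-mark. On reaching an unmarked endpoint $r(I)$ with $I\in\cU_t$, compute $j_t(I)$.
\begin{itemize}
\item If $j_t(I)=0$, do nothing.
\item If $j_t(I)>0$ and the counter plus $j_t(I)$ is at most $3\omega$, add $j_t(I)$ to the counter and put $I$ in $\cB_t$.
\item Otherwise, mark $r(I)$ with mass $1$ and reset the counter. We call this mark an \emph{overflow}.
\end{itemize}
The value $j_t(I)$ does not change later, as later overflows lie to the right of $I$.
\end{enumerate}

Let $\cA_t$ consist of the members of $\cU_t$ whose right endpoint is a seed or an overflow of stage $t$, and let $\cU_{t+1}=\cU_t\setminus(\cA_t\cup\cB_t)$.

The following facts are immediate by induction on $t$.
\begin{itemize}
\item A member of $\cU_t$ contains no mark of a stage before $t$. It belongs to $\cA_t\cup\cB_t$ if and only if it contains a $t$-mark.
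\item If $I\in\cB_t$, then $1\le j_t(I)\le3\omega$, and both endpoints of $I$ are still unmarked after stage~$t$.
\item No endpoint is marked twice, and every mass is at most $3\omega$.
\end{itemize}

\begin{lemma}\label{l:stop}
The family $\cU_{2d}$ is empty. Hence $\cM$ is partitioned by the families $\cA_t$ and $\cB_t$ with $1\le t\le 2d-1$.
\end{lemma}

\begin{proof}
Let $I\in\cU_{t+1}$, and let $J\supseteq I$ be inclusion-maximal in $\cU_t$. If $J$ contains a $t$-mark, then $J\notin\cU_{t+1}$, so $I\subsetneq J$. Otherwise $J$ contains no seed, and so it meets some $K\in\cB_{t-1}$. Both endpoints of $K$ are $t$-marks and thus lie outside $J$. Therefore $I\subseteq J\subsetneq K$.

It follows that each member of $\cU_2$ is properly contained in a member of $\cU_1$. For $t\ge2$, both $\cU_t$ and $\cB_{t-1}$ are subfamilies of $\cU_{t-1}$, so each member of $\cU_{t+1}$ is properly contained in a member of $\cU_{t-1}$. A member of $\cU_{2d}$ would then start a chain of $d+1$ nested intervals, taken from $\cU_{2d},\cU_{2d-2},\dots,\cU_2,\cU_1$.
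\end{proof}

The threshold $3\omega$ in the sweep has two purposes. It limits the mass passed on to the next stage, and it makes overflows too rare to sustain themselves. Put
\[
R=12\omega+6 .
\]

\begin{lemma}\label{l:mass}
We have $\mu_t(Z)\le R$ for every segment $Z$ of either of the following kinds:
\begin{enumerate}
\item[(a)] $Z=I^\circ$ for some $I\in\cU_t$;
\item[(b)] $Z$ lies in a member of $\cB_{t-1}$ and contains no $(t-1)$-mark.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=(x,y)$. We first bound the mass $m_0$ of the inherited marks and seeds in $Z$. There are no inherited marks if $t=1$. If $t\ge2$, then in both cases $Z$ contains no $(t-1)$-mark, so the counter of stage $t-1$ was not reset inside $Z$. The right endpoints of members of $\cB_{t-1}$ in $Z$ therefore have total mass at most $3\omega$. A member of $\cB_{t-1}$ whose left endpoint is in $Z$ contains a $(t-1)$-mark, which is not in $Z$, and so it contains $y$. There are at most $\omega$ such members.

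In case (b), there is no seed in $Z$. In case (a), there is at most one. Indeed, if $I$ contained two seeds, it would properly contain the interval chosen for the second of them, contrary to the maximality of that interval. Altogether,
\[
m_0\le4\omega+1 .
\]

Now let $m=\mu_t(Z)$, so that $Z$ contains $m-m_0$ overflows. To each overflow associate the interval that caused it, together with the intervals added to the counter since the preceding reset. The values of $j_t$ on this set sum to more than $3\omega$, and different overflows have disjoint sets. Except possibly for the first overflow in $Z$, all the intervals associated with an overflow in $Z$ have their right endpoints in $Z$. Let $j^*$ be the maximum of $j_t$ on $\cU_t$, or $0$ if $\cU_t$ is empty. Then
\[
3\omega\,(m-m_0-1)\le\sum_{I\in\cU_t,\ r(I)\in Z}j_t(I)\le\omega m+\omega j^*.
\]
For the second inequality, the intervals contained in $Z$ contribute at most $\omega m$, since each mark lies in at most $\omega$ of them. The other intervals in the sum contain $x$, so there are at most $\omega$ of those. Rearranging gives
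\[
2m\le 3m_0+3+j^*\le R+j^*.
\]
When $Z$ is the interior of an interval attaining $j^*$, we have $m=j^*$, and so $j^*\le R$. Consequently $m\le R$ for every $Z$ as in the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}: The upper bound}\label{ss:upper}

We now turn masses into weights. The scale of stage $t$ is $W_t=(5nR)^{-t}$, so that
\begin{equation}\label{e:error}
2nR\,W_{t+1}<W_t/2 .
\end{equation}
For a $t$-mark $e$, let $e^+$ be the next $t$-mark to its right, if there is one. Define
\[
c(e)=\begin{cases}
\mu_{t+1}\bigl((e,e^+)\bigr)&\text{if some member of $\cB_t$ contains both $e$ and $e^+$,}\\
0&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{l:mass}(b), we have $0\le c(e)\le R$. Give $e$ the weight
\[
w(e)=\mu_t(\{e\})\,W_t-c(e)\,W_{t+1}>0,
\]
and give weight $0$ to the endpoints that are never marked. The subtracted term cancels the mass that the next stage places between $e$ and $e^+$. Observe that every $t$-mark has weight at most $RW_t$.

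It remains to choose lengths satisfying~\eqref{e:range}. We use Lemma~\ref{l:stop}, and recall that a member of $\cU_t$ contains only marks of stage $t$ or later.

\medskip\noindent\emph{Intervals in $\cA_t$.} Let $I\in\cA_t$ and $j=j_t(I)$. We have $0\le j\le R$ by Lemma~\ref{l:mass}(a), and $r(I)$ is a $t$-mark of mass $1$. If we keep only the terms $\mu_t(\{e\})W_t$, we make an error of at most $RW_{t+1}$ at each endpoint in $I$. By~\eqref{e:error}, the numbers $\sigma(I)$ and $\sigma(I)+w(r(I))$ differ by less than $W_t/2$ from $jW_t$ and $(j+1)W_t$, respectively. Hence
\[
\lambda(I)=\bigl(j+\tfrac12\bigr)W_t
\]
satisfies~\eqref{e:range}. The family $\cA_t$ uses at most $R+1$ lengths.

\medskip\noindent\emph{Intervals in $\cB_t$.} Let $I\in\cB_t$ and $j=j_t(I)$. Then $1\le j\le3\omega$, and $r(I)$ is a $(t+1)$-mark of mass $j$. Let $e_1<\dots<e_s$ be the $t$-marks in $I$, and set
\[
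z=\mu_{t+1}(I^\circ)-\sum_{i=1}^{s}c(e_i).
\]
This time we keep the terms at scales $W_t$ and $W_{t+1}$, with an error of at most $RW_{t+2}$ at each endpoint. So $\sigma(I)$ and $\sigma(I)+w(r(I))$ differ by less than $W_{t+1}/2$ from
\[
jW_t+zW_{t+1}\qquad\text{and}\qquad jW_t+(z+j)W_{t+1},
\]
respectively. For $i<s$, the interval $I$ itself contains $e_i$ and $e_i^+=e_{i+1}$, and thus $c(e_i)=\mu_{t+1}((e_i,e_{i+1}))$. After cancellation,
\[
z=\mu_{t+1}\bigl((\ell(I),e_1)\bigr)+\mu_{t+1}\bigl((e_s,r(I))\bigr)-c(e_s).
\]
Lemma~\ref{l:mass}(b) now yields $-R\le z\le2R$. Let $h=\lceil z/j\rceil$. Since $z\le hj\le z+j-1$, the length
\[
\lambda(I)=jW_t+\bigl(hj+\tfrac12\bigr)W_{t+1}
\]
satisfies~\eqref{e:range}. For each $j$, the integer $h$ lies in $[-R/j,\,2R/j+1)$, so it takes at most $3R/j+2$ values.

\medskip
As $\omega\ge2$, we have $R\le15\omega$. The number of lengths used by $\cA_t\cup\cB_t$ is therefore at most
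\[
R+1+\sum_{j=1}^{3\omega}\Bigl(\frac{3R}{j}+2\Bigr)\le22\omega+45\omega\bigl(1+\ln(3\omega)\bigr)\le150\,\omega\log\omega .
\]
Summing over $t\le2d-1$ and applying Lemma~\ref{l:weights} proves the first item of Theorem~\ref{t:main}.\qed

\medskip
The lengths are drawn from a set that depends only on $n$, $d$ and $\omega$. Moreover, the precedence relation of $\cM$ is preserved, so the same bound holds for interval orders of width at most $\omega$ that have a model without $d+1$ nested intervals.

\subsection{Proof of Theorem~\ref{t:main}: The lower bound}

Fix integers $a\ge1$ and $b\ge0$, and let $k=a(b+1)$. We construct a graph of clique number at most $2a+b$ and interval count at least $k$. It has a path in which every vertex is the bottom of a chain of $a$ nested intervals. Above the path lie $b$ layers of long intervals. Each layer forces some path vertex to be longer than all the lengths found so far, and the chain over that vertex then gives $a$ new lengths. Containments are forced by neighbours on both sides, as in the graphs $H_k$ of~\cite{FMOS}.

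Let $\varepsilon=1/(4a)$, and let $M$ be an integer specified below. For $1\le i\le M$, take the intervals
\[
Y_{i,s}=\bigl[\,i-\tfrac12-s\varepsilon,\ i+\tfrac12+s\varepsilon\,\bigr]\qquad(1\le s\le a).
\]
For $2\le s\le a$, also take the one-point intervals $P_{i,s}=\{\ell(Y_{i,s})\}$ and $Q_{i,s}=\{r(Y_{i,s})\}$. We abbreviate $Y_{i,1}$ to $Y_i$. The intervals $Y_{i,s}$ and $Y_{i',s'}$ meet if and only if $|i-i'|\le1$. No point lies in more than $2a$ of the intervals defined so far.

The long intervals are defined recursively. A \emph{$0$-block} is a sequence of $m_0=3$ consecutive integers. For $1\le t\le b$, a \emph{$t$-block} is a sequence of $m_t$ consecutive integers, formed by one integer, then $k$ \emph{groups}, then one more integer. The $g$-th group consists of an integer $\alpha$, then $N_g$ consecutive $(t-1)$-blocks, then an integer $\beta$. With this group comes the \emph{long interval} $[\alpha,\beta]$. The numbers $N_g$, which depend on $t$, are given by
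\[
N_1=1,\qquad N_{g+1}=N_g\,m_{t-1}+2 .
\]
Thus $N_{g+1}$ is the number of integers in the $g$-th group.

Let $\{1,\dots,M\}$ be a $b$-block. Let $G$ be the intersection graph of all the $Y_{i,s}$, $P_{i,s}$ and $Q_{i,s}$, and of the long intervals of all blocks arising in the recursion. For each $t$, the long intervals of the groups of $t$-blocks are pairwise disjoint. Hence $G$ has clique number at most $2a+b$.

Consider an arbitrary model of $G$, and denote by $I'$ the interval that represents the vertex~$I$. The vertices $Y_1,\dots,Y_M$ induce a path. After reflecting the model if necessary, we may therefore assume that $Y'_i$ precedes $Y'_{i'}$ whenever $i'\ge i+2$.

\begin{lemma}\label{l:forced}
The following hold.
\begin{enumerate}
\item For $1<i<M$, we have $|Y'_{i,1}|<|Y'_{i,2}|<\dots<|Y'_{i,a}|$.
\item If $X=[\alpha,\beta]$ is a long interval, then $|X'|\le\sum_{i=\alpha}^{\beta}|Y'_i|$.
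\item If $X=[\alpha,\beta]$ is a long interval and $\alpha+2\le i\le\beta-2$, then $Y'_{i,a}$ lies in the interior of $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2\le s\le a$. The interval $P'_{i,s}$ meets $Y'_{i-1}$ and misses $Y'_i$. Since $r(Y'_{i-1})<\ell(Y'_{i+1})\le r(Y'_i)$, it precedes $Y'_i$. Symmetrically, $Y'_i$ precedes $Q'_{i,s}$. Now $Y'_{i,s-1}$ meets $Y'_i$ and misses both $P'_{i,s}$ and $Q'_{i,s}$, so it lies strictly between them. As $Y'_{i,s}$ meets both, it is longer than $Y'_{i,s-1}$. This proves the first item.

For the second, $X'$ meets $Y'_{\alpha+1}$ and $Y'_{\beta-1}$ and misses $Y'_{\alpha-1}$ and $Y'_{\beta+1}$. It thus lies between the last two. The gap between them is covered by the connected set $Y'_\alpha\cup\dots\cup Y'_\beta$, which meets both.

For the third, $Y'_{i,a}$ meets $Y'_i$ and misses $Y'_\alpha$ and $Y'_\beta$. So it lies strictly between these two intervals, both of which meet $X'$.
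\end{proof}

Suppose that the model has fewer than $k$ lengths, and list them as $\lambda_1<\lambda_2<\cdots$. We prove the following claim by induction on $t\le b$.

\begin{quote}
The model has at least $a(t+1)$ lengths, and every $t$-block contains an integer $i$, other than its first and last, with $|Y'_{i,a}|\ge\lambda_{a(t+1)}$.
\end{quote}

For $t=0$, apply Lemma~\ref{l:forced}(1) to the middle integer of the block. Now let $t\ge1$ and consider a $t$-block. Among the long intervals $X_1,\dots,X_k$ of its groups, two have the same length in the model, say $|X'_f|=|X'_g|$ with $f<g$.

By induction, each of the $N_g$ blocks that make up the $g$-th group supplies an interval $Y'_{i,a}$ of length at least $\lambda_{at}$. Their indices differ by at least two, so these intervals are pairwise disjoint. By Lemma~\ref{l:forced}(3), they lie in the interior of $X'_g$. Therefore
\[
|X'_f|=|X'_g|>N_g\lambda_{at}\ge N_{f+1}\lambda_{at}.
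\]
The $f$-th group has only $N_{f+1}$ integers. By Lemma~\ref{l:forced}(2), one of them, say $i$, satisfies $|Y'_i|>\lambda_{at}$. This integer is neither the first nor the last of the $t$-block. By Lemma~\ref{l:forced}(1), the intervals $Y'_{i,1},\dots,Y'_{i,a}$ have $a$ distinct lengths, all greater than $\lambda_{at}$. The claim follows.

For $t=b$, the claim gives at least $k$ lengths, a contradiction. So $\ic(G)\ge a(b+1)$. Finally, given $\omega\ge2$, let $a$ be an integer nearest to $(\omega+1)/4$ and let $b=\omega-2a$. Then $a\ge1$, $b\ge0$, and
\[
a(b+1)=\frac{(\omega+1)^2}{8}-2\Bigl(a-\frac{\omega+1}{4}\Bigr)^2\ge\frac{(\omega+1)^2}{8}-\frac12 .
\]
As $a(b+1)$ is an integer, it is at least $\lfloor(\omega+1)^2/8\rfloor$. This completes the proof of Theorem~\ref{t:main}.\qed

\section{Computing the interval count}\label{s:alg}

Theorem~\ref{t:main} bounds the number of unknown lengths in terms of the clique number. In this section, we use this to obtain an algorithm.

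\begin{theorem}\label{t:alg}
For every fixed $\omega$, the interval count of an interval graph of clique number at most $\omega$ can be computed in polynomial time.
\end{theorem}

We first show that a small grid suffices. Describing models by systems of difference inequalities is a standard device~\cite{Fis85,BKL24}.

\begin{lemma}\label{l:grid}
If $G$ has $n$ vertices and $\ic(G)\le k$, then $G$ has a model with at most $k$ lengths whose endpoints are integers in $[0,N]$, where $N=2(n+k)^{k+1}$.
\end{lemma}

\begin{proof}
Take a model with at most $k$ lengths, and let $c(v)\in\{1,\dots,k\}$ be the index of the length of $v$. Consider nonnegative unknowns $x_v$, for $v\in V(G)$, and $\lambda_1,\dots,\lambda_k$, subject to
\[
x_u+\lambda_{c(u)}+1\le x_v\quad\text{if $u$ precedes $v$},\qquad
x_v\le x_u+\lambda_{c(u)}\quad\text{if $u$ and $v$ are adjacent}.
\]
The second inequality is imposed for both orders of each edge. Every solution gives a model $\{[x_v,x_v+\lambda_{c(v)}]\}$ of $G$. Scaling and translating the original model gives a solution, so the polyhedron of solutions has a vertex.

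The columns of the unknowns $x_v$ form a totally unimodular matrix, since each row has at most one entry $1$ and at most one entry $-1$ in them, and zeros otherwise. The other $k$ columns and the right-hand side have entries in $\{0,\pm1\}$. Expanding along these at most $k+1$ columns shows that every determinant in Cramer's rule has absolute value at most $(n+k)^{k+1}$. Multiplying the vertex by its common denominator gives an integer solution with all coordinates at most $(n+k)^{k+1}$.
\end{proof}

To handle the possible orders of the maximal cliques, we use the \emph{PQ-tree} of $G$, which can be computed in linear time~\cite{BL76}. Its leaves are the maximal cliques, and each inner node is a P-node or a Q-node with at least two children. The children of a P-node may be permuted freely, and those of a Q-node may be reversed. The leaf orders so obtained are exactly the orders in which the cliques containing each vertex are consecutive. Moreover, the cliques containing a vertex are either the leaves below one node, or the leaves below some consecutive children of a Q-node~\cite{KM89,KOS19}.

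\begin{proof}[Proof of Theorem~\ref{t:alg}]
We may assume $\omega\ge2$. Add an isolated vertex to the nonempty graph $G$. This preserves $\ic(G)$ and ensures that no vertex is in all maximal cliques. Let $k=\lfloor300\,\omega^2\log\omega\rfloor$, and let $N$ be as in Lemma~\ref{l:grid}. There are polynomially many sets $\Lambda\subseteq\{0,\dots,N\}$ of size at most $k$. By Theorem~\ref{t:main} and Lemma~\ref{l:grid}, it suffices to decide, for each of them, whether $G$ has a model with lengths in $\Lambda$ and integer endpoints in $[0,N]$. Below, all points and endpoints are integers in $[0,N]$.

For a node $T$ of the PQ-tree, let $V(T)$ consist of the vertices whose maximal cliques form a proper subset of the leaves below $T$. A \emph{drawing} of $T$ assigns a point to each leaf below $T$ and an interval with length in $\Lambda$ to each vertex of $V(T)$, so that:
\begin{itemize}
\item the points are distinct and appear in an order allowed by the subtree;
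\item the interval of a vertex contains the point of a clique if and only if the vertex is in that clique;
\item nonadjacent vertices have disjoint intervals.
\end{itemize}
The models we seek are exactly those given by drawings of the root. The \emph{signature} of a drawing is $(a,p,q,b)$, where $p$ and $q$ are the first and last clique points, and $[a,b]$ is the convex hull of all its points and intervals. We compute the possible signatures of every node from the bottom up. Those of a leaf are the tuples $(p,p,p,p)$.

Let $T$ be an inner node, and fix an allowed order $T_1,\dots,T_s$ of its children. Call a vertex of $V(T)$ \emph{local} if it is in no $V(T_i)$. The cliques containing a local vertex are the leaves below consecutive children $T_i,\dots,T_j$, and we call $[i,j]$ its \emph{span}. Drawings of the children with signatures $(a_i,p_i,q_i,b_i)$, together with intervals $I_v$ with lengths in $\Lambda$ for the local vertices, form a drawing of $T$ in this order if and only if:
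\begin{enumerate}
\item $b_i<a_{i+1}$ for all $i<s$;
\item if $v$ has span $[i,j]$, then $I_v\supseteq[p_i,q_j]$, with $b_{i-1}<\ell(I_v)$ when $i>1$, and $r(I_v)<a_{j+1}$ when $j<s$;
\item if the span of $u$ ends at $j$ and that of $v$ starts at $j+1$, then $I_u$ precedes $I_v$.
\end{enumerate}
Indeed, these conditions are clearly necessary. Conversely, they place the clique points correctly. They also separate every nonadjacent pair not already separated within a child, because two local vertices with a whole child between their spans are separated by the second condition.

Each condition can be tested by looking at one child or at two consecutive children. So we scan the children from left to right. At $T_i$, we store its signature, the intervals of the local vertices whose span contains $i$, and the first two entries of the signature of $T$, which are determined at $T_1$. The last two entries are determined at $T_s$. The stored local vertices lie in a common clique, so there are at most $\omega$ of them, and the scan has $N^{O(\omega)}$ states per child.

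A Q-node has two orders to try. At a P-node, every span is a single index. A drawing then consists of disjoint pieces, one for each child together with its local vertices, and its signature depends only on the first and last pieces. The other pieces can be rearranged by integer translations within the space between these two. It is therefore enough to try each choice of the first and last child, with the rest in any fixed order. The whole computation takes polynomial time.
\end{proof}

\section{Fishburn's extremal problem}\label{s:fish}

Besides the minimum size of an order that needs $k$ lengths, Fishburn considered the same problem with a prescribed number of maximal antichains; see~\cite{Fis85,COS12}. In terms of graphs, let $\nu(k,q)$ be the least number of vertices of an interval graph with $q$ maximal cliques and interval count at least $k$.

A graph with $n$ vertices and $q$ maximal cliques has nesting number at most $n-q+1$, by the first paragraph of the proof below. It is tempting to expect the same bound for the interval count. Together with the known bound $\ic(G)\le(q+1)/2$~\cite{Fis85,COS11}, this would give $3\,\ic(G)\le n+2$, which is the $3k-2$ conjecture. Theorem~\ref{t:main} shows that this expectation fails, and by how much.

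\begin{corollary}\label{c:nu}
There is a constant $c>0$ such that, for every $k\ge2$ and all $q$ sufficiently large in terms of $k$,
\[
c\sqrt{k/\log k}\ \le\ \nu(k,q)-q\ \le\ \bigl\lceil\sqrt{8k}\,\bigr\rceil-2 .
\]
In particular, $\ic(G)\le n-q+1$ fails for some graphs with $n-q=6$.
\end{corollary}

\begin{proof}
List the maximal cliques of a graph in the order given by a model, and fix a largest clique $C$, of size $\omega$. Each clique before $C$ is the last one to contain some vertex, and each clique after $C$ is the first one to contain some vertex. These $q-1$ vertices are distinct and lie outside $C$. Hence $\omega\le n-q+1$.

If the interval count is at least $k\ge2$, then $\omega\ge2$ and $k\le300\,\omega^2\log\omega$. Since $n-q\ge\omega-1\ge\omega/2$, the lower bound follows.

For the upper bound, let $\omega=\lceil\sqrt{8k}\rceil-1$. By Theorem~\ref{t:main}, some graph of clique number at most $\omega$ has interval count at least $k$. Take a model of it with distinct endpoints, and add \emph{filler} intervals while reading it from left to right. Begin by opening $\omega$ fillers. Immediately before each original left endpoint, close a filler, and immediately after each original right endpoint, open one. A filler is always available to be closed, since at that moment fewer than $\omega$ original intervals are open. At the end, close the $\omega$ remaining fillers.

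The new sequence of endpoints consists of $\omega$ left endpoints, then some number $p$ of pairs formed by a right and a left endpoint, then $\omega$ right endpoints. So the new graph has $\omega+p$ vertices and $p+1$ maximal cliques, that is, $n-q=\omega-1$. It contains the original graph as an induced subgraph. Adding isolated vertices raises $q$ to any larger value without changing $n-q$. The last assertion is the case $k=8$.
\end{proof}

We close with two questions. The logarithm in Theorem~\ref{t:main} enters only through the sum $\sum_j 3R/j$ in Subsection~\ref{ss:upper}, and we do not know whether the true maximum is $\Theta(\omega^2)$. Also, our lower bound uses long chains of nested intervals. For graphs of bounded nesting number, Theorem~\ref{t:main} gives $O(\omega\log\omega)$ lengths, and it would be interesting to know whether far fewer suffice.

\end{document}
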